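# Transition from inclined inspiral to plunge at any spin, with a critical inclination beyond Painlevé

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the transition from a spherical inspiral to plunge into a Kerr black hole uniformly in spin and inclination, exact extremality included. Within the orbit-averaged Ori–Thorne–Kesden model we prove that, as the mass ratio $\eta$ tends to zero, the radial motion converges to the unique non-oscillating solution of one equation with two shape parameters. Painlevé I and the self-similar Korteweg–de Vries equation are two edges of this family. The remaining members fail the Painlevé test. They govern inspirals that end within $O(\eta^{1/3})$ of the critical inclination $24.5^\circ$ when $\sqrt{1-a^2}\lesssim\eta^{2/3}$. We also obtain the constants of motion at the horizon, with a bound of sharp order $\eta^{2/3}$ on their change after the last stable orbit.

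---

Waveform models for the small mass ratio binaries targeted by LISA [1] must connect the adiabatic inspiral to the final plunge. For circular equatorial orbits this was done by Ori and Thorne [2] and by Buonanno and Damour [3]. Kesden [4] then corrected the evolution of the energy.

Compère, Fransen and Jonas (CFJ) [5] and Burke, Gair and Simón [6] treated equatorial orbits at small $\lambda=\sqrt{1-a^2}$. CFJ identified the transition equation as Painlevé I for $\eta\ll\lambda$ and as a similarity reduction of the Korteweg–de Vries (KdV) equation for $\lambda\lesssim\eta$. They found a match to the inspiral only in the first case. The equatorial transition has since been developed systematically in self-force theory [7, 8].

Apte and Hughes [9] derived the Ori–Thorne equation for inclined orbits by expanding about the innermost stable spherical orbit (ISSO). Ribes Metidieri, Bonga, Krishnan and Jaramillo [10] recently explained this universality as the crossing of a fold line of a cusp catastrophe. The relevant solution is the Painlevé I tritronquée [10, 11].

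These expansions hold at fixed spin and inclination, and are not uniform near extremality. The ISSO of a near-extremal black hole lies in the near-horizon throat only below the inclination $\arcsin(\sqrt2-1)\approx24.5^\circ$ [12, 13], and at that inclination the fold degenerates. To our knowledge, the inclined transition has not been determined either in the throat or at its edge.

The main result of this paper is a description of the motion from the inspiral to the horizon that is valid for every spin, every inclination and every ratio $\lambda/\eta$. It contains the three regimes of CFJ and supplies the match missing in two of them. It also contains a new regime at the critical inclination, where the transition has radial width $\eta^{1/3}$ and its equation is not of Painlevé type. The theorems concern the orbit-averaged model of Section I, not the full Einstein equations.

## I. General features of the inclined transition

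We set $M=1$ and $x=r-1$, so that $\Delta=x^2-\lambda^2$ and the horizon is at $x=\lambda$. The energy, angular momentum and Carter constant per unit mass are $E,L,Q$. A dot is a derivative with respect to Mino time $s$, and $\sigma=\eta s$ is the slow time. The radial potential is

$$R=P^2-\Delta(K+r^2),\qquad P=E(r^2+a^2)-aL,\qquad K=Q+(L-aE)^2. \tag{1}$$

We use the physical approximations of [5, 9]:

- Radiation reaction is orbit averaged and enters through given functions $L(\sigma)$ and $Q(\sigma)\ge0$.
- There is no radial self-force.
- The spin is held fixed.

The equations of motion are

$$\dot x^2=R,\qquad \ddot x=\tfrac12R_x. \tag{2}$$

As in [4, 5], their compatibility determines the energy:

$$(r^2+a^2)E_\sigma=aL_\sigma+\frac{\Delta}{2P}K_\sigma. \tag{3}$$

Outside the horizon $P\ge\sqrt{\Delta(K+r^2)}$ and $2a\sqrt\Delta\le r^2+a^2$. Hence $R_E=2(r^2+a^2)P+2a\Delta(L-aE)\ge P$. Let $p=E(1+a^2)-aL$. For bounded orbital parameters and bounded $L_\sigma,Q_\sigma$, we then have, all the way to the horizon,

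$$E_\sigma=O(1),\qquad K_\sigma=O(1),\qquad p_\sigma=O(x). \tag{4}$$

Write $R=\sum_{j=0}^4c_jx^j$, with

$$\begin{gathered}c_4=E^2-1,\qquad c_3=4E^2-2,\qquad c_2=4E^2+2Ep-K-1+\lambda^2,\\ c_1=4Ep+2\lambda^2,\qquad c_0=p^2+\lambda^2(K+1).\end{gathered} \tag{5}$$

The coefficient $c_1$ drops out of $2x\ddot x-\dot x^2$. With $y=\sqrt x$ and $v=\dot x/x$, we obtain the exact equation

$$\frac{4\ddot y}{y}=2\dot v+v^2=W\equiv\partial_x\frac Rx=c_2-G(x),\qquad G=-3c_4x^2-2c_3x+\frac{c_0}{x^2}. \tag{6}$$

For $E<1$, $G$ is strictly convex. Spherical orbits lie at zeros of $W$ and are stable when $G_x>0$. The ISSO is reached when the zero arrives at the minimum $x_*$ of $G$ on $x\ge0$. The value $x_*=0$ is possible only at exact extremality.

Stars denote ISSO values. Define $A=6(1-E_*^2)$ and $B=Ax_*-2c_{3*}$. Then $B\ge0$ and $2c_{0*}=Bx_*^3$. At the ISSO, $W=-U$, where

$$U(x)=(x-x_*)^2\left[\frac A2+B\,\frac{2x+x_*}{2x^2}\right]. \tag{7}$$

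We make three hypotheses on $|\sigma|\le\sigma_0$, with fixed constants $C_0$ and $0<\alpha\le\frac12$.

- **(H1)** $L$ and $Q$ are $C^1$, and their values and first derivatives are bounded by $C_0$. For $\sigma\neq0$ they are $C^2$, with $|L_{\sigma\sigma}|+|Q_{\sigma\sigma}|\le C_0|\sigma|^{\alpha-1}$.
- **(H2)** For $\sigma<0$ there is a $C^1$ family of stable spherical orbits $x_c(\sigma),E_c(\sigma)$ that tends to an ISSO as $\sigma\to0$. It obeys $\lambda<x_c\le C_0$ and $C_0^{-1}\le E_c\le1-C_0^{-1}$.
- **(H3)** This adiabatic inspiral is driven inward: $\Gamma\equiv(R_{xx}/x)\,dx_c/d\sigma\ge C_0^{-1}$.

Hypothesis (H1) includes the linear decay assumed in [5, 9]. It also allows the square-root dependence that the rates inherit from $x_c$. Like [5], it omits the small oscillations of the near-extremal flux mentioned in [14].

Let $W_c(x,\sigma)$ be $W$ with the coefficients of the adiabatic inspiral. Then $\Gamma=-\partial_\sigma W_c=-R_{x\sigma}/x$ at $x_c$. Using (3) and $R=R_x=0$,

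$$\Gamma=K_\sigma\left(1-\frac{r\Delta}{x(K+r^2)}\right)-\frac{4rP}{x}E_\sigma. \tag{8}$$

Its limit $\Gamma_*$ exists by Section IV. In the equatorial extremal limit, $\Gamma_*=\sqrt3\,\kappa_*\approx6.8$ in the notation of [5].

Below, $\lesssim$ and $\asymp$ denote inequalities with constants depending only on $C_0$ and $\alpha$. We take $\sigma_0$ fixed and small in terms of these constants.

## II. The uniform transition equation

Freeze all coefficients except for a linear drift of $c_2$. Equation (6) becomes

$$4\ddot y=-y\left[\eta\Gamma_*s+U(y^2)\right]. \tag{9}$$

We do not expand $U$ about its minimum. Instead, we define a width $h>0$, a radius $x_1=x_*+h$ and a frequency $\omega$ by

$$\omega^2=x_1U'(x_1),\qquad \omega hU'(x_1)=\eta\Gamma_*. \tag{10}$$

These have a unique solution because $U'$ is increasing. The two shape parameters are

$$\delta=\frac h{x_1},\qquad \beta=1-\frac{Ah}{U'(x_1)},$$

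and both lie in $[0,1]$. Put $x=x_*+hZ$, $t=\omega s$ and $\rho=x/x_1=1-\delta+\delta Z$. With primes on $Z$ and $\rho$ denoting $d/dt$, Eq. (9) reads

$$\boxed{\;2Z''-\frac{\delta Z'^2}{\rho}=-\rho\,[\,t+g(Z)\,],\qquad g=\frac{Z^2}{2}\left[1-\beta+\frac{\beta\,(2\rho+1-\delta)}{(3-3\delta+\delta^2)\,\rho^2}\right].\;} \tag{11}$$

This equation is regular on the closed square of parameters wherever $\rho>0$.

Let $m=Ax+B$, with values $m_*$ and $m_1$ at $x_*$ and $x_1$. Let $\sigma_1=\eta/\omega=hU'(x_1)/\Gamma_*$ be the unit of slow time. From (10) and (A3),

$$\omega^3\delta=\eta\Gamma_*,\qquad \omega^2\asymp hm_1,\qquad h\lesssim\eta^{1/3},\qquad \sigma_1\lesssim\min(h,\eta^{2/3}). \tag{12}$$

For $t<0$, let $Z_c(t)$ be the positive root of $g(Z_c)=-t$. It represents the adiabatic inspiral.

**Theorem 1.** *For each $(\delta,\beta)\in[0,1]^2$, Eq. (11) has exactly one solution $Z_{\delta,\beta}$ with*

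$$Z/Z_c\to1,\qquad Z'/\sqrt\rho\to0\qquad(t\to-\infty). \tag{13}$$

*It satisfies $Z\ge Z_c$ for $t<0$. It ends at a finite time $t_H(\delta,\beta)>0$, where $\rho\to0$ if $\delta>0$ and $Z\to-\infty$ if $\delta=0$. The function $t_H$ is continuous on the square, and*

$$\delta^{1/3}t_H\le4^{1/3}a_1<3.72, \tag{14}$$

*where $-a_1=-2.338\ldots$ is the first zero of the Airy function.*

**Theorem 2.** *Let the body obey (2) and (3), and release it on the spherical orbit at $\sigma=-\sigma_0$. For small $\eta$ it reaches the horizon at a time $s_H>0$. For every $n>0$, as $\eta\to0$,*

$$\sup_{-n\le t\le t_H-1/n}\left|\frac{x(t/\omega)-x_*}{h}-Z_{\delta,\beta}(t)\right|\to0,\qquad \omega s_H-t_H(\delta,\beta)\to0. \tag{15}$$

*At the horizon, each of $I=E,L,Q$ has the value*

$$I_H=I_*+\big[I_{\sigma*}+o(1)\big]\,t_H(\delta,\beta)\left(\frac{\delta}{\Gamma_*}\right)^{1/3}\eta^{2/3}, \tag{16}$$

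*where $I_{\sigma*}$ is the limiting rate along the inspiral. All limits are uniform over $0\le a\le1$ and over all inspirals obeying (H1)–(H3).*

In particular, for every spin and inclination and all sufficiently small $\eta$,

$$0<\eta s_H<3.72\,\Gamma_*^{-1/3}\eta^{2/3}.$$

Since $t_H\asymp1$, the order $\eta^{2/3}$ is attained whenever $\delta\asymp1$. We first draw the consequences of the theorems, and prove them in Sections IV–VI.

## III. The Painlevé limits and the critical inclination

From (12), treating $\delta\le\frac12$ and $\delta>\frac12$ separately,

$$\delta^{5/3}x_1m_1\asymp\eta^{2/3},\qquad \delta\asymp\min\left\{1,\Big(\frac{\eta^{2/3}}{x_*m_*}\Big)^{3/5}\right\},\qquad 1-\beta\asymp\frac{x_1}{m_1}. \tag{17}$$

**The edge $\delta=0$.** Here (11) is $2Z''=-t-Z^2/2$, which is Painlevé I. The solution of Theorem 1 is the real tritronquée. Its first pole [15, 16] gives $t_H=8^{1/5}\times3.4117\approx5.17$. By (17), this edge is reached if and only if $x_*m_*\gg\eta^{2/3}$.

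**The edge $\beta=1$.** For $\delta>0$, Eq. (11) can be written

$$2\rho\rho''-\rho'^2=-\delta\rho^2\left(t+g_2\rho^2+g_1\rho+g_0+g_{-2}\rho^{-2}\right),\qquad g_2=\frac{1-\beta}{2\delta^2}, \tag{18}$$

with constant $g_j$. At $\beta=1$ this is Painlevé XXXIV, a first integral of the self-similar KdV equation [17]. In the original variables its derivative is

$$\dddot x+\left[\eta\Gamma_*s+\tfrac32B(x-x_*)\right]\dot x+\tfrac12\eta\Gamma_*x=0.$$

On the equator $B=4/3$, and this is the third-order equation of CFJ.

Theorem 1 therefore gives a unique match for $\lambda\lesssim\eta$, where [5] found none. The test in [5] used the square-root form of the inspiral, which requires $x-x_*\ll x_*$. Matching takes place at $x-x_*\gg h$, and the two ranges overlap only if $\delta\ll1$. In general one must match to the full curve $Z_c$. This agrees with the numerical construction of marginal trajectories in [6].

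**The rest of the square.** For $\delta>0$ and $\beta<1$, Eq. (18) fails the Painlevé test. Since $g_2\ne0$, dominant balance requires any pole of $\rho$ to be simple. However,

$$J=\frac{\rho'^2}{\rho}+\delta\left(t\rho+\int g\,d\rho\right)$$

is rational in $\rho,\rho',t$, and (18) gives $J'=\delta\rho$. The derivative of a meromorphic function has no residue. Hence no Laurent series completes the dominant balance.

By (17), both $\delta$ and $1-\beta$ are of order one exactly when $x_*\lesssim\eta^{1/3}$ and $B\lesssim\eta^{1/3}$. At the ISSO, $R_{xxx}=-(Ax_*+3B)$, so this is a neighbourhood of a quadruple root of $R$. Setting $x_*=B=0$ in (5) gives the single orbit

$$a=1,\qquad E=1/\sqrt2,\qquad L=\sqrt2,\qquad Q=1/2.$$

It is the critical orbit of [12, 13], and the cusp point in the language of [10]. Inspirals obeying our hypotheses do end there. One example has $a=K=1$ and $L=(1+r_c)\sqrt{1+r_c^2}/(2r_c)=\sqrt2-\sigma$.

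Near this orbit, (A1) gives $|p_*|\lesssim x_*^2m_*$, and (7) gives $c_{2*}=O(x_*m_*)$. Equation (5) and the condition $G_x(x_*)=0$ then yield

$$c_{3*}=\tfrac43\left(Q_*-\tfrac12\right)+O(x_*m_*),\qquad Ax_*^4-2c_{3*}x_*^3=2(K_*+1)\lambda^2+O(x_*^4m_*^2).$$

The new regime is therefore the window

$$|Q_*-\tfrac12|\lesssim\eta^{1/3},\qquad \lambda\lesssim\eta^{2/3}. \tag{19}$$

Set $\epsilon=(\eta\Gamma_*)^{1/3}$, $x=\epsilon X$, $T=\epsilon s-c_{2*}/\epsilon^2$, $b=4(Q_*-\frac12)/(3\epsilon)$ and $\nu=\lambda/\epsilon^2$. In the window (19), the transition equation is

$$2X\frac{d^2X}{dT^2}-\left(\frac{dX}{dT}\right)^2=-TX^2+2bX^3-\tfrac32X^4-2\nu^2. \tag{20}$$

For $b=\nu=0$, the function $\psi=\sqrt X$ obeys $4\psi_{TT}=-T\psi-\frac32\psi^5$. This is slow passage through a tricritical point. The fold and the ordinary pitchfork give Painlevé I and II instead [18, 19].

Holding $c_1$ fixed in $\ddot x=\frac12R_x$ would wrongly give Painlevé II at the critical orbit. In fact $\dot c_1\simeq\eta\Gamma_*x$, so $c_1$ changes by $O(\eta)$, which is as large as $x^3$. This drift is Kesden's energy correction, and up to normalization and an additive constant it is $J$.

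The main regimes are listed below. Equation (11) also covers every crossover between them.

| Regime | Equation | Width $h$ | Slow duration $\eta s_H$ |
|---|---|---|---|
| $x_*\asymp1$ | Painlevé I | $\eta^{2/5}$ | $\eta^{4/5}$ |
| Throat, fixed $Q_*<\frac12$, $\lambda\gg\eta$ | Painlevé I | $\eta^{2/5}\lambda^{4/15}$ | $\eta^{4/5}\lambda^{-2/15}$ |
| Throat, fixed $Q_*<\frac12$, $\lambda\lesssim\eta$ | Painlevé XXXIV | $\eta^{2/3}$ | $\eta^{2/3}$ |
| Throat, $Q_*=\frac12$, $\lambda\gg\eta^{2/3}$ | Painlevé I | $\eta^{2/5}\lambda^{-1/10}$ | $\eta^{4/5}\lambda^{-1/5}$ |
| Window (19) | Eq. (20) | $\eta^{1/3}$ | $\eta^{2/3}$ |

## IV. Inspiral towards the last stable orbit

Define a potential $V(y,s)$ by $V_y=-yW_c/4$. Let

$$\begin{gathered}y_c=\sqrt{x_c},\qquad u=x_c-x_*,\qquad \ell=u/y_c,\qquad k=V_{yy}(y_c,s),\\ D(z,s)=V(y_c+z,s)-V(y_c,s).\end{gathered}$$

In this section $m$ is evaluated at $x_c$.

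**Lemma 1.** *For $-\sigma_0/\eta\le s'\le s<0$:*

1. *$|\dot y_c|\asymp\ell/|s|$, $\;|\ddot y_c|\lesssim\ell/s^2$, and $\ell(s')\lesssim\ell(s)(s'/s)^{2/3}$.*
2. *$k\asymp um$ and $-\dot k\asymp k/|s|$. For $t\le-1$, $\sqrt k\,|s|\gtrsim|t|$.*
3. *For $|z|\le\ell/2$, $V_{yyy}(y_c+z,s)=O(k/\ell)$, and its $s$ derivative at fixed $z$ is $O(k/(\ell|s|))$.*

*Consequently there is $c>0$ such that $D\asymp kz^2$ and $\partial_sD\le0$ for $|z|\le c\ell$. The same statements hold for the frozen equation (9), for all $s<0$ and with absolute constants.*

*Proof.* Let $S=G_x(x_c)>0$, so that $x_{c,\sigma}=-\Gamma/S<0$. By (4) and (A2), the coefficients $c_j$ have bounded slow derivatives, and $c_{0,\sigma}=O(x_c^3)$. Since $x_c$ decreases,

$$S=U'(x_c)+O(|\sigma|),\qquad x_cG_{xx}=x_cU''(x_c)+O(|\sigma|),\qquad S_\sigma=-\Gamma G_{xx}/S+O(1).$$

Because $G_{xx}\gtrsim1$, the quantity $S^2$ decreases at a rate bounded below whenever $S$ is small. It stays positive for $\sigma<0$, so $S\gtrsim|\sigma|^{1/2}$. Therefore $S=U'(x_c)[1+O(|\sigma|^{1/2})]$.

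By (3), (8) and (A2), $\Gamma$ is a smooth function, on a compact set, of $x_c$, $\lambda^2/x_c^2$, $a$, $E_c$, $L$, $Q$, $L_\sigma$ and $Q_\sigma$. The slow derivative of $\lambda^2/x_c^2$ is $O(x_{c,\sigma})=O(|\sigma|^{-1/2})$. Thus $|\Gamma_\sigma|\lesssim|\sigma|^{\alpha-1}$, and $\Gamma_*$ exists. Integrating $dU(x_c)/d\sigma=-\Gamma U'/S$ and using (A3), we obtain

$$U(x_c)=\Gamma_*|\sigma|\,[1+O(|\sigma|^\alpha)],\qquad u\lesssim|\sigma|^{1/2},\qquad |x_{c,\sigma}|\asymp\frac u{|\sigma|},\qquad |\sigma|\asymp\frac{u^2m}{x_c}\le um. \tag{21}$$

Now $k=x_cS/2\asymp um$, and

$$2k_\sigma=(S+x_cG_{xx})\,x_{c,\sigma}+O(x_c).$$

By (A3) and (21), the bracket is $\asymp m$. The first term thus has size $k/|\sigma|\asymp x_c/u$ and dominates the second. At $t=-1$ we have $U(x_c)\asymp U(x_1)$, so $u\asymp h$ and $k\asymp\omega^2$. Since $k$ increases towards the past, item 2 follows.

In $\dot y_c=-\eta\Gamma/(2y_cS)$, each factor has logarithmic derivative $O(1/|s|)$. This, (21) and the last inequality of (A3) give item 1.

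Finally,

$$-4V_y=c_2y+2c_3y^3+3c_4y^5-c_0y^{-3},\qquad |c_3|+|c_4|x_c+c_0/x_c^3\lesssim m.$$

Hence $V_{yyy}=O(y_cm)$, $V_{yyyy}=O(m)$ and $V_{yyys}=O(\eta y_c)$. As $k/\ell\asymp y_cm$ and $\ell\le y_c$, item 3 follows.

Items 2 and 3 show that $V_{yy}(y_c+z,s)$ and its $s$ derivative equal $k$ and $\dot k$ up to factors $1+O(z/\ell)$. Integrating twice in $z$ gives the claims about $D$. For (9) all drift terms are absent, and only the scale-invariant estimates (A3) are used. ∎

**Lemma 2.** *There is a constant $t_0$ such that, from release until $t=-t_0$, the motion in Theorem 2 obeys*

$$|x-x_c|\lesssim\frac u{|t|},\qquad \frac{|Z'|}{\sqrt\rho}\lesssim|t|^{-1/3},\qquad |E-E_c|\lesssim\frac{\ell^2}{s^2}. \tag{22}$$

*Proof.* Put $z=y-y_c$ and $N^2=\dot z^2+2D$. The exact equation (6) is

$$\ddot z=-D_z-\ddot y_c+F,\qquad F=\tfrac14y\,[W(x;E)-W(x;E_c)].$$

Suppose that $N\le\Lambda\ell/|s|$ up to some time, where $\Lambda\ge1$ will be chosen below. Then $|z|\lesssim\Lambda\ell/|t|$, which is less than $c\ell$ if $t_0$ is large in terms of $\Lambda$.

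Since $R(x;E_c)/x=-8D$, we have

$$R(x;E)-R(x;E_c)=x(4\dot y^2+8D).$$

The function $R_E$ is affine in $E$. It is positive at $E$, and it is $\gtrsim x$ at $E_c$ by (A2). Therefore

$$|E-E_c|\lesssim\Lambda^2\ell^2/s^2\lesssim\Lambda^2x_c^2/t^2.$$

It follows that $p=O(x^2)$ between the two energies, so that $W_E=O(1+|p|/x^2)=O(1)$. Using $y_c\ell=u\lesssim\sigma_0^{1/2}$, we find $|F|\lesssim\Lambda^2\sigma_0^{1/2}\ell/s^2$.

Because $\partial_sD\le0$, we have $\dot N\le|\ddot y_c|+|F|$. At release $N=|\dot y_c|$. Item 1 of Lemma 1 gives $\int^s\ell(s')s'^{-2}ds'\lesssim\ell(s)/|s|$, and hence

$$N\le C\,(1+\Lambda^2\sigma_0^{1/2})\,\ell/|s|.$$

Choose $\Lambda=3C$ and $\sigma_0\le\Lambda^{-4}$. The assumed bound is then strictly improved, so it holds until $t=-t_0$. The estimates (22) follow, the second by using $\ell\lesssim(h/\sqrt{x_1})|t|^{2/3}$. ∎

## V. The transition solution

We now prove Theorem 1, except for the continuity of $t_H$. For $\delta>0$, Eq. (11) is (9) in other units. Write $\gamma=\eta\Gamma_*$ and $f(y)=U(y^2)$. For $\delta=0$, the existence and uniqueness arguments apply with $y=Z$, $f=Z^2/2$, $\ell=Z_c$ and the prefactor $y$ in (9) replaced by a constant.

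*Existence.* The equilibrium satisfies $f(y_c)=-\gamma s$. By (A4),

$$\ddot y_c=-\frac{\gamma^2f''}{f'^3}<0,\qquad \dddot y_c=\gamma^3\,\frac{f'f'''-3f''^2}{f'^5}\le0.$$

Also $4D_z=(y_c+z)[f(y_c+z)-f(y_c)]$. Convexity of $f$ gives $D\ge kz^2/2$ and $\partial_sD<0$ for all $z>0$.

In the spirit of the treatment of Painlevé I in [15], launch a solution with $z=\dot z=0$ at a time $s_0<0$. It moves into $z>0$, where

$$\mathcal H=\tfrac12\dot z^2+D+\ddot y_cz\qquad\text{obeys}\qquad\dot{\mathcal H}=\partial_sD+\dddot y_cz<0.$$

Thus $\mathcal H<0$ afterwards, which forbids a return to $z=0$. The inequality $\mathcal H\le0$ gives

$$0\le z\le\frac{2|\ddot y_c|}{k},\qquad |\dot z|\le\frac{|\ddot y_c|}{\sqrt k}. \tag{23}$$

These bounds do not involve $s_0$. Letting $s_0\to-\infty$ along a subsequence produces a solution $y_0=y_c+z_0$ that obeys (23) for all $s<0$. By Lemma 1, $z_0=O(\ell/t^2)$ and $\dot z_0=O(|\dot y_c/t|)$ for $t\le-1$. So $y_0$ satisfies (13). It also satisfies the first two bounds of (22) for large $|t|$, uniformly in $(\delta,\beta)$.

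*Uniqueness.* Let $y_0+\zeta$ also satisfy (13), so that $\zeta=o(\ell)$ and $\dot\zeta\to0$. Consider

$$\mathcal E=\tfrac12\dot\zeta^2+V(y_0+\zeta,s)-V(y_0,s)-V_y(y_0,s)\zeta.$$

At early times, Lemma 1 and $\dot z_0=o(\ell/|s|)$ give

$$\mathcal E\asymp\dot\zeta^2+k\zeta^2,\qquad \dot{\mathcal E}=\tfrac12\dot k\zeta^2[1+o(1)]\le0,\qquad \ddot\zeta=-k[1+o(1)]\zeta.$$

Since $k$ is bounded below there, Sturm's theorem shows that $\zeta$ has zeros tending to $-\infty$. At these zeros $\mathcal E=\dot\zeta^2/2\to0$. Being nonnegative and nonincreasing, $\mathcal E$ vanishes identically.

*The end point.* The solution stays bounded up to $s=0$, since $y_0\ge y_c$ and $\ddot y_0\le\gamma|s|y_0/4$. If $x_*>0$, then $y_0(0)\geq\sqrt{x_*}>0$. If $x_*=0$, Eq. (9) is regular at $y=0$, so $y_0$ is $C^1$ up to $s=0$. The bound $y_0\ge y_c\gtrsim|s|^{1/2}$ then forces $y_0(0)>0$. Hence $t_H>0$.

For $s\ge0$, $y_0$ is concave and continues until it reaches zero. Let $\phi=\mathrm{Ai}(-(\gamma/4)^{1/3}s)$. The Wronskian $\dot y_0\phi-y_0\dot\phi$ vanishes at $-\infty$ and has derivative $-Uy_0\phi/4$. If $y_0$ remained positive through the first zero of $\phi$, the Wronskian would be nonpositive there. But it would also equal $-y_0\dot\phi>0$. This contradiction proves (14).

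For $\delta=0$, $Z$ is likewise regular up to $t=0$. Afterwards $Z''=-t/2-Z^2/4$ drives it to $-\infty$ in finite time. ∎

## VI. Match between inspiral, transition and plunge

To prove uniformity in Theorem 2, take any sequence of inspirals with $\eta\to0$. Pass to a subsequence along which $\delta$, $\beta$, the spin, the ISSO parameters and the rates at $\sigma=0$ converge. Call the first two limits $\bar\delta,\bar\beta$.

*Convergence of the equation.* Fix a bounded interval of $t$ that begins before $-t_0$. Suppose that on it $Z$ is bounded and $\rho$ is bounded away from zero. We claim that

$$W=-hU'(x_1)\,[\,t+g(Z)+o(1)\,]. \tag{24}$$

At the start of the interval, (22) gives $E-E_c=O(h\sigma_1)$. Hence $W-W_c=o(\sigma_1)$ at that time. By (4) and (12), $p=O(x_1^2)$ throughout the interval. At fixed $x$,

$$\partial_\sigma W=c_{2,\sigma}+2xc_{3,\sigma}+3x^2c_{4,\sigma}-c_{0,\sigma}/x^2.$$

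There are two cases.

- If $x_*\to0$, the last three terms are $O(x_1)$. Equations (3) and (5) give $E_\sigma=L_\sigma/2+o(1)$ and $c_{2,\sigma}=4EL_\sigma-K_\sigma+o(1)$, wherever the body is.
- If $x_*$ has a positive limit, then $x-x_*\to0$. By (A2), all terms depend continuously on the orbital parameters near that limit.

In both cases $\partial_\sigma W$ has the same constant limit for the true motion as for the adiabatic inspiral. Thus $\partial_\sigma W=-\Gamma_*+o(1)$, and likewise $E_\sigma=E_{\sigma*}+o(1)$. Integrating, and using $W_c(x,0)=-U(x)$, proves (24).

*Convergence of the solution.* By (21), $u/h\to Z_c(t)$ at each fixed $t<0$. By (22) and (24), a diagonal subsequence of the rescaled motions converges in $C^1$ on compact subsets of $t\le-t_0$. Its limit solves (11) and satisfies (13), so it is $Z_{\bar\delta,\bar\beta}$.

Continuous dependence on initial data extends the convergence to any $t_a<t_H(\bar\delta,\bar\beta)$. The horizon is not reached before $t_a$. Indeed, (A2) gives $\lambda/x_1\to0$ if $\bar\delta>0$, and it keeps $\lambda/x_*$ bounded away from $1$ if $\bar\delta=0$.

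*The plunge when $\bar\delta>0$.* The limiting $y$ is concave for $t\geq0$ and tends to zero. For any large $\Lambda$ we can therefore choose $t_a$ close to $t_H$ so that $x<x_1$ and $v\le-\Lambda\omega$ at $t_a$.

For $x\le x_1$ and $t\le t_H+1$, Eqs. (4), (6) and (12) give

$$W\le c_2+2c_3x=O(x_1m_1+\sigma_1)=O(\omega^2/\bar\delta).$$

For large $\Lambda$ it follows that $2\dot v\le-v^2/2$. So $v$ would diverge within a time $4/(\Lambda\omega)$, and the horizon is reached no later.

*The plunge when $\bar\delta=0$.* Choose $t_a$ so that $Z\le-\Lambda$ and $Z'<0$ there. For $t\le t_H+1$, Eq. (4) gives $W=-U(x)+O(\sigma_1)$ on $x_*/2\le x\le x_*$. Since $U''$ is nonincreasing, $U\ge hU'(x_1)Z^2/2$ on that range.

Let $Y=1+2(\sqrt\rho-1)/\delta$, which is comparable to $Z$ there. Equation (6) becomes

$$2Y''=\frac{\sqrt\rho\;W}{hU'(x_1)},$$

so $Y''\le-cY^2$ for some $c>0$ when $\Lambda$ is large. Integrating once, we find that the body reaches either the horizon or $x_*/2$ within $\Delta t=O(\Lambda^{-1/2})$. In the second case it arrives with $|Y'|\gtrsim\delta^{-3/2}$, that is, with $-v\gtrsim\omega\delta^{-1/2}$.

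At each time $W$ is concave in $x$, and $W(x_*/2)<\min\{0,W(x_*)\}$. Hence $W<0$ for all $x\le x_*/2$. Then $2\dot v\le-v^2$, and the remaining time is $\Delta t=O(\delta^{1/2})$.

*End of the proof.* Letting $t_a\to t_H$ and $\Lambda\to\infty$ gives $\omega s_H\to t_H(\bar\delta,\bar\beta)$.

The same argument applies to the solutions $Z_{\delta,\beta}$ themselves as $(\delta,\beta)\to(\bar\delta,\bar\beta)$, with (23) in place of Lemma 2. They converge to $Z_{\bar\delta,\bar\beta}$, and their end points converge. This proves that $t_H$ is continuous, completing Theorem 1. It also proves (15) along a subsequence of an arbitrary sequence, and hence uniformly.

Finally, the rates of $E,L,Q$ equal their ISSO values up to $o(1)$ until $t_a$. They remain bounded afterwards by (4). Since $\eta/\omega=(\delta/\Gamma_*)^{1/3}\eta^{2/3}$, Eq. (16) follows. ∎

## VII. Spin evolution

This section gives estimates that are not part of the theorems. In applications, $\lambda$ should be read as its value at the transition.

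Superradiance spins the black hole down during the inspiral [20]. For an equatorial inspiral from large radius into an initially extremal hole, Ref. [14] finds $1-a\approx0.043\eta$, or $\lambda\approx0.29\eta^{1/2}$. This exceeds the marginal scale $\lambda\sim\eta$ by a factor of order $\eta^{-1/2}$. It exceeds the scale in (19) only by a factor of order $\eta^{-1/6}$.

If the equatorial coefficients are used as a rough guide at the critical inclination, then $\nu\approx0.08\,\eta^{-1/6}$. This is below one for $\eta\gtrsim10^{-6}$. So spin-down restores Painlevé I in the strict limit $\eta\to0$, but it does not by itself exclude (20) at such mass ratios.

The critical inclination keeps its own exponents even in the strict limit. For $\lambda\asymp\eta^{1/2}$, Eqs. (16) and (17) give $\delta\asymp\eta^{1/10}$ and $\eta s_H\asymp\eta^{7/10}$. The equatorial values are $\eta^{1/5}$ and $\eta^{11/15}$.

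## VIII. Conclusion

Within the Ori–Thorne–Kesden model, Eq. (11) describes the transition from a spherical inspiral to plunge for all Kerr spins and inclinations. It has exactly one solution that matches the inspiral. The motion converges to that solution uniformly, and its end point fixes the constants of motion at the horizon.

Painlevé I applies precisely when $x_*m_*\gg\eta^{2/3}$. Otherwise the transition is governed by Painlevé XXXIV or, in the window (19), by the non-Painlevé equation (20).

We have not obtained a rate of convergence, and the inward drift (H3) is an input that requires flux data for inclined orbits. Finite eccentricity and the oscillatory and radial parts of the self-force remain to be included.

## Appendix: Spherical geodesics of Kerr

The conditions $R=R_x=0$ give

$$c_1x=2c_4x^4+c_3x^3-2c_0,\qquad 2rEP=x(K+r^2)+r\Delta. \tag{A1}$$

Stability, $G_x>0$, implies $c_0\lesssim x^3$. Together with (5), (A1) and $P^2=\Delta(K+r^2)$, this yields, along the inspiral and in the limit at the ISSO,

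$$\lambda^2\lesssim x^3,\qquad |p|\lesssim x^2,\qquad P\asymp x,\qquad \Delta\asymp x^2. \tag{A2}$$

For $x>x_*$, put $u=x-x_*$ and $w=x_*/x$. Then $U'=Au+B(1-w^3)$. The pair of ratios $\big(U/(uU'),\,uU''/U'\big)$ equals $(\frac12,1)$ for the $A$ term of $U$. For the $B$ term it equals

$$\left(\frac{2+w}{2(1+w+w^2)},\ \frac{3w^3}{1+w+w^2}\right).$$

For $U$ itself it is a weighted mean of the two. On $[0,1]$ we have $1-w+w^3\ge\frac12$ and $3(1+w)(2+w)\le8(1+w+w^2)$. Hence

$$xU'\asymp um,\qquad 1\le\frac{d\ln U}{d\ln u}\le2,\qquad \frac12\le\frac{d\ln(xU')}{d\ln u}\le2,\qquad \frac{d\ln(u/\sqrt x)}{d\ln U}\le\frac23. \tag{A3}$$

Finally, the derivatives of $f(y)=U(y^2)$ are

$$f'=2y[Au+B(1-w^3)],\qquad f''=2A(3x-x_*)+2B(1+5w^3),\qquad yf'''=12Ax-60Bw^3.$$

Thus $0<f'\le yf''$ and $yf'''\le3f''$, which imply

$$f''>0,\qquad f'f'''\le3f''^2. \tag{A4}$$
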